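\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\dcd}{\mathit{CD}}

\title{A Short Proof that Candidate Deletion\\ to Single-Peakedness Is Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many voting problems are easy for single-peaked electorates, but a single ill-fitting candidate can destroy this structure. Erd\'elyi, Lackner, and Pfandler proved that a smallest set of candidates whose deletion makes an election single-peaked can be found in time $\bigO(n\cdot m^6)$, for $n$ voters and $m$ candidates. Their proof adapts a recognition algorithm and needs a long case analysis.

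In this paper we give a short, self-contained proof. We show that two elementary rules generate all axes on which a part of the candidate set is single-peaked. The rules inspect only three candidates of the current axis, so the problem becomes a longest path problem in an acyclic graph. The resulting runtime is $\bigO(n\cdot m^3+m^4)$.
\end{abstract}

\section{Introduction}

In many elections the candidates can be lined up on an axis so that the preference of each voter first rises and then falls. Such electorates are called \emph{single-peaked} \citep{black}. Since real preference data rarely has this property exactly, it is useful to know how much of the data has to be set aside to obtain it.

\citet{elp} investigated this question for nine notions of distance. They proved five of them NP-hard to compute. Their main algorithmic theorem (Theorem~6.16 in their paper) concerns the deletion of candidates, and says that this distance can be computed in time $\bigO(n\cdot m^6)$. That theorem is the subject of the present paper. We contribute the following:
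\begin{itemize}
\item We show that single-peaked axes can be grown outwards by two rules, one for each end. The reason is a dichotomy: \emph{either some voter ranks the right end of the axis last, or every voter ranks the left end last.}
\item We deduce the theorem, with the better bound $\bigO(n\cdot m^3+m^4)$. The proof uses nothing beyond the definition of single-peakedness and the computation of longest paths in acyclic graphs.
\end{itemize}

\subsection{Related Work}

The recognition algorithms of \citet{df} and \citet{elo} fill an axis from its ends towards its middle. They rest on the fact that last-ranked candidates lie at the ends. We use this fact too, along with the standard description of single-peakedness by the absence of valleys \citep[see, e.g.,][]{survey}.

The closest work is that of \citet{elp}, and we owe to it the idea of a dynamic program that remembers only a few candidates of a partial axis. Their program turns the algorithm of \citet{elo} into a placement procedure with four cases and further subcases. It sorts the candidates into layers of last-ranked candidates, and it stores four boundary candidates together with the set placed most recently. The correctness proof consists of two inductions and an appendix that verifies the placement procedure. Our proof needs neither the procedure nor the layers. In particular, we never have to justify the choice of a side for a candidate, or to exhibit a forbidden subprofile when a placement fails, because our rules generate \emph{every} suitable axis.

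\citet{prz} improved the runtime to $\bigO(n\cdot m^3)$. We know this thesis only through \citet{elp}, who describe its algorithm as a modification of theirs, so our detailed comparison is with the published proof. For the easier problem in which the axis is prescribed, \citet[Section~4.8.5]{survey} present a dynamic program indexed by pairs of candidates. A prescribed axis ensures that no candidate is selected twice. Ensuring this without one is the difficulty that our rules resolve.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the notation. The two rules are established in Section~\ref{sec:basic} and turned into an algorithm in Section~\ref{sec:alg}, which completes the proof. Section~\ref{sec:concl} concludes. Our bound equals that of Przedmojski when $n\geq m$. Appendix~\ref{app}, which is not needed for the theorem, shows how to reach his bound for smaller $n$ as well.

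\section{Preliminaries}
\label{sec:prelim}

An \emph{election} $(C,\calP)$ consists of a set $C$ of $m$ candidates and a \emph{profile} $\calP=(\succ_1,\ldots,\succ_n)$ of $n\geq 1$ strict total orders on $C$, the \emph{votes}. After $\bigO(n\cdot m)$ preprocessing, two candidates can be compared in any vote in constant time. We assume $m\geq 2$, as smaller elections are trivially single-peaked.

\begin{definition}
An \emph{axis} is a sequence $a_1\ldots a_\ell$ of distinct candidates, not necessarily all of them. It is \emph{feasible} if for every vote $\succ$ in $\calP$ there is an index $p\in\{1,\ldots,\ell\}$ with
\begin{equation}\label{eq:sp}
a_1\prec\cdots\prec a_p\succ\cdots\succ a_\ell .
\end{equation}
\end{definition}

In other words, an axis is feasible if the restriction of $\calP$ to its candidates is single-peaked with respect to it. The \emph{candidate deletion distance} $\dcd(\calP)$ is therefore $m$ minus the greatest length of a feasible axis. We study the following problem.

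\begin{center}\small
\begin{tabularx}{0.95\textwidth}{lX}
\toprule
\multicolumn{2}{c}{\textsc{Candidate Deletion Single-Peaked Consistency}}\\
\midrule
\textbf{Given:} & An election $(C,\calP)$ and a deletion budget $k$.\\
\textbf{Question:} & Does $\dcd(\calP)\leq k$ hold?\\
\bottomrule
\end{tabularx}
\end{center}

Our algorithm reads the profile only through the numbers
\[
w(x;y,z)=\bigl|\{i : y\succ_i x \text{ and } z\succ_i x\}\bigr| ,
\]
which count the voters who find $x$ worse than both $y$ and $z$. The three candidates need not be distinct.

\section{Basic Results about Feasible Axes}
\label{sec:basic}

We begin with two well-known consequences of the definition.

\begin{observation}\label{obs}
Let $A=a_1\ldots a_\ell$ be an axis.
\begin{enumerate}
\item[(i)] $A$ is feasible if and only if $w(a_j;a_{j-1},a_{j+1})=0$ for all $1<j<\ell$.
\item[(ii)] If $A$ is feasible, every voter ranks $a_1$ or $a_\ell$ last among the candidates of $A$.
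\end{enumerate}
\end{observation}

\begin{proof}
For a given voter, each step along $A$ goes either up or down. Condition~\eqref{eq:sp} says that no downward step is immediately followed by an upward step, which gives~(i). Statement~(ii) can be read off~\eqref{eq:sp}.
\end{proof}

The \emph{signature} of a sequence $a_1\ldots a_\ell$ of $\ell\geq 2$ candidates is the triple $(a_1,a_{\ell-1},a_\ell)$. We allow a sequence $A$ with signature $(a,b,c)$ to be extended by a candidate $x\in C$ according to two rules:
\begin{enumerate}
\item[(L)] If $w(x;a,c)=n$, we may replace $A$ by $xA$.
\item[(R)] If $w(x;a,c)\geq 1$ and $w(c;b,x)=0$, we may replace $A$ by $Ax$.
\end{enumerate}
Note that neither rule asks whether $x$ already occurs in $A$.

\begin{lemma}\label{lem:rules}
A sequence of length at least two is a feasible axis if and only if it can be generated from a sequence of two distinct candidates by the rules \textup{(L)} and \textup{(R)}.
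\end{lemma}

\begin{proof}
The statement is clear for length two. We proceed by induction on the length.

``$\Leftarrow$'' Suppose that a rule adds $x$ to a feasible axis $A$ with signature $(a,b,c)$. Under either rule some voter ranks $x$ below both ends of $A$. By Observation~\ref{obs}(ii), this voter ranks $x$ strictly below every candidate of $A$. Hence $x$ does not occur in $A$, and the new sequence is an axis. It has just one new consecutive triple, and this triple satisfies the condition in Observation~\ref{obs}(i): under (L) because nobody prefers $x$ to $a$, and under (R) because $w(c;b,x)=0$.

``$\Rightarrow$'' Let $A=a_1\ldots a_\ell$ be feasible with $\ell\geq 3$. Removing either end leaves a feasible axis, which can be generated by induction. If some voter ranks $a_\ell$ last among the candidates of $A$, then $w(a_\ell;a_1,a_{\ell-1})\geq 1$. Since also $w(a_{\ell-1};a_{\ell-2},a_\ell)=0$ by Observation~\ref{obs}(i), rule (R) produces $A$ from $a_1\ldots a_{\ell-1}$. Otherwise, by Observation~\ref{obs}(ii), all voters rank $a_1$ last among the candidates of $A$. Then $w(a_1;a_2,a_\ell)=n$, and rule (L) produces $A$ from $a_2\ldots a_\ell$.
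\end{proof}

\begin{example}
Let $C=\{1,\ldots,5\}$ and take the votes $52314$, $35241$, and $34215$, each written from best to worst. Starting from $23$, rule \textup{(L)} gives $123$ because $w(1;2,3)=3$. Rule \textup{(R)} then gives $1234$ because $w(4;1,3)=1$ and $w(3;2,4)=0$. The votes end in three different candidates, so no feasible axis contains all of $C$, and $\dcd(\calP)=1$. Every vote also rises and then falls along the sequence $1231$, which counts a candidate twice. Rule \textup{(R)} rejects this extension of $123$ because $w(1;1,3)=0$.
\end{example}

\section{A Polynomial-Time Algorithm for Candidate Deletion}
\label{sec:alg}

Let $G$ be the directed graph on the vertex set $C^3$ with the following arcs, for all $a,b,c,x\in C$:
\begin{align*}
(a,b,c)&\to(x,b,c) &&\text{if } w(x;a,c)=n,\\
(a,b,c)&\to(a,c,x) &&\text{if } w(x;a,c)\geq 1 \text{ and } w(c;b,x)=0 .
\end{align*}
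The \emph{start vertices} are the triples $(a,a,c)$ with $a\neq c$, i.e., the signatures of the axes of length two. The algorithm builds $G$ and finds a longest path that begins at a start vertex. If this path has $t$ arcs, it reports $\dcd(\calP)=m-2-t$.

\begin{theorem}\label{thm:main}
\textsc{Candidate Deletion Single-Peaked Consistency} is decidable in time $\bigO(n\cdot m^3+m^4)$, and in particular in time $\bigO(n\cdot m^6)$. A longest feasible axis can be found within the same bound.
\end{theorem}

\begin{proof}
The signature of a sequence determines which extensions the rules allow, and the arcs of $G$ lead to exactly the signatures of these extensions. By Lemma~\ref{lem:rules}, there is thus a walk with $t$ arcs from a start vertex if and only if there is a feasible axis of length $t+2$, and the axis can be read off the walk. In particular, no such walk has more than $m-2$ arcs. So the part of $G$ reachable from the start vertices is acyclic, these walks are paths, and the algorithm is correct.

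Tabulating $w$ takes time $\bigO(n\cdot m^3)$. The graph has $m^3$ vertices and at most $2m^4$ arcs, and it can be built from the table in time $\bigO(m^4)$. Finding its reachable part takes linear time, and so does computing a longest path from each vertex of that part in reverse topological order.
\end{proof}

\begin{remark}
Since all feasible axes of length at least two are generated, the same graph handles nonnegative deletion costs. Weight each start vertex by the total cost of its two candidates and each arc by the cost of the candidate it adds. A heaviest path then yields a cheapest deletion set.
\end{remark}

\section{Conclusions and Open Questions}
\label{sec:concl}

We have derived the tractability of candidate deletion from a single lemma. A voter who ranks a candidate below both ends of an axis certifies that the candidate is new, so the interior of the axis can be forgotten. The left end has to move only when all voters agree, so its neighbor can be forgotten as well.

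It would be interesting to know whether the cubic dependence on $m$ in Proposition~\ref{prop:cubic} below can be reduced. Such an algorithm could not afford to tabulate $w$.

\appendix

\section{Removing the Term $m^4$}
\label{app}

For elections with few voters we give a separate proof of the bound of \citet{prz}. It adapts familiar devices: the recursion for two disjoint paths in an acyclic graph \citep{ps}, the exchange of the tails of two crossing paths, and the double sweep that finds farthest points in a tree.

Write $x\lhd y$ if all voters prefer $y$ to $x$. A \emph{$p$-chain} is a set of candidates that is totally ordered by $\lhd$ and has greatest element $p$. Let $h(p)$ be the maximum size of a $p$-chain, and let $T(p,q)$ be the maximum size of the union of a $p$-chain and a $q$-chain. Put $\delta(p,q)=h(p)+h(q)-T(p,q)$. Both $T$ and $\delta$ are symmetric.

\begin{lemma}\label{lem:exchange}
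For all $p,q,r\in C$ we have $\delta(p,q)\geq\min\{\delta(p,r),\delta(q,r)\}$.
\end{lemma}

\begin{proof}
Equivalently, $T(p,q)+h(r)\leq\max\{T(p,r)+h(q),\,T(q,r)+h(p)\}$. Choose a $p$-chain $X$, a $q$-chain $Y$, and an $r$-chain $Z$ such that $|X\cup Y|+|Z|$ equals the left-hand side. If $Z$ is disjoint from $X\cup Y$, this number is at most $|X\cup Z|+|Y|$ and we are done. Otherwise let $z$ be the greatest element of $Z$ that lies in $X\cup Y$. By symmetry assume $z\in Y$. Let $Y^+$ and $Z^+$ be the parts of $Y$ and $Z$ strictly above $z$. Then $Y'=Y^+\cup(Z\setminus Z^+)$ is a $q$-chain, $Z'=Z^+\cup(Y\setminus Y^+)$ is an $r$-chain, and
\[
|Y'|=|Z|+|Y^+|-|Z^+|,\qquad |X\cup Z'|\geq|X\cup Y|-|Y^+|+|Z^+| .
\]
Adding these gives $T(p,r)+h(q)\geq|X\cup Y|+|Z|$.
\end{proof}

A pair of candidates is \emph{contested} if each is preferred to the other by some voter. A \emph{core} is a sequence $z_1\ldots z_\ell$ with $\ell\geq 2$ in which all consecutive pairs are contested and $w(z_j;z_{j-1},z_{j+1})=0$ for all $1<j<\ell$.

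\begin{lemma}\label{lem:core}
The entries of a core are distinct. The greatest length of a feasible axis is the maximum of the numbers $T(p,p)$ for $p\in C$ and $\ell-2+T(z_1,z_\ell)$ for cores $z_1\ldots z_\ell$.
\end{lemma}

\begin{proof}
Along a feasible axis or a core, a voter who has gone down never goes up again. A feasible axis therefore consists of unanimous upward steps, then contested steps, then unanimous downward steps, where each part may be empty. This gives the upper bound.

Conversely, take a core, a $z_1$-chain $X$, and a $z_\ell$-chain $Y$. Some voter goes up in the last step of the core and hence in all its steps. So the entries of the core are distinct, and $X$ meets it only in $z_1$. Symmetrically, $Y$ meets it only in $z_\ell$. List $X\setminus\{z_1\}$ in ascending order, then the core, then $Y\setminus(X\cup\{z_\ell\})$ in descending order. This is a feasible axis of length $\ell-2+|X\cup Y|$. For two $p$-chains $X$ and $Y$, list $X$ in ascending and then $Y\setminus X$ in descending order.
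\end{proof}

\begin{proposition}\label{prop:cubic}
The distance $\dcd(\calP)$ can be computed in time $\bigO(n\cdot m^3)$.
\end{proposition}

\begin{proof}
We tabulate $w$ and $\lhd$ and show that the rest takes time $\bigO(m^3)$. Removing $p$ from a $p$-chain gives
\begin{align*}
h(p)&=1+\max\bigl(\{0\}\cup\{h(x):x\lhd p\}\bigr),\\
T(p,q)&=[p\neq q]+\max\bigl(\{h(q)\}\cup\{T(x,q):x\lhd p\}\bigr)\qquad\text{for } p\succeq_1 q,
\end{align*}
where $[p\neq q]$ is $1$ if $p\neq q$ and $0$ otherwise. Here we use that $p$ lies in no $q$-chain if $p\succ_1 q$. Together with symmetry, these recursions yield $h$, $T$, and $\delta$ in time $\bigO(m^3)$.

Give a core $z_1\ldots z_\ell$ the \emph{label} $(z_1,\,h(z_1)+\ell-2)$. For a contested ordered pair $(b,c)$, let $\Lambda(b,c)$ be the set of labels of the cores ending in $bc$. For a nonempty set $\Lambda$ of labels, define
\[
F_\Lambda(q)=\max_{(p,s)\in\Lambda}\bigl(s-\delta(p,q)\bigr).
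\]
The maximum of $\ell-2+T(z_1,z_\ell)$ over the cores ending in $bc$ is $F_{\Lambda(b,c)}(c)+h(c)$. By Lemma~\ref{lem:core}, it suffices to compute these values.

Any $\Lambda$ can be pruned to at most two labels, in linear time, without changing $F_\Lambda$. Keep a label $(p_1,s_1)$ that maximizes $s$ and a label $(p_2,s_2)$ that maximizes $s-\delta(p,p_1)$. Indeed, for every $(p,s)\in\Lambda$ and $q\in C$, two applications of Lemma~\ref{lem:exchange} give
\begin{align*}
s-\delta(p,q)&\leq\max\{s_2-\delta(p_2,p_1),\ s_1-\delta(p_1,q)\}\\
&\leq\max\{s_2-\delta(p_2,q),\ s_1-\delta(p_1,q)\}.
\end{align*}

Now $\Lambda(b,c)$ consists of $(b,h(b))$ and of all $(p,s+1)$ with $(p,s)\in\Lambda(a,b)$ for some contested pair $(a,b)$ with $w(b;a,c)=0$. These dependencies are acyclic, since cores have no repeated entries. We process the pairs in topological order and prune each set before it is used. This preserves all functions $F_{\Lambda(b,c)}$, because taking unions corresponds to taking pointwise maxima, and increasing every $s$ by one adds one to $F$. Each of the at most $m^2$ pairs receives at most $2m+1$ labels, so the total time is $\bigO(m^3)$.
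\end{proof}

\end{document}
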